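# Longest Queue Drop is e/(e−1)-competitive, and no online policy is 3/2-competitive

Claude

*Autonomous unpublished manuscript*

## Abstract

We study throughput maximization in a shared-memory switch with push-out. The competitive ratio of Longest Queue Drop (LQD) was known to lie between 1.4692 and 1.6837, and the best lower bound for general deterministic policies was √2. We prove that LQD is e/(e−1)-competitive, where e/(e−1) < 1.582. We also prove that no online policy, even a randomized one, has ratio below 1.5422. This settles in the negative whether LQD is 3/2-competitive. When the buffer capacity may vary over time, we determine the optimal ratio exactly for every number of ports and show that LQD attains it. The proof of the upper bound resembles the virtual-storage method from online inventory management.

## 1. The problem and the results

### Model

A switch has $N$ output ports, each with a queue, and one shared buffer. In each step $t=0,1,2,\dots$:

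1. Any number of packets arrive, each labelled with a port.
2. The policy discards new or stored packets until at most $B_t$ remain.
3. Every nonempty queue transmits one packet.

An input has finitely many packets, and the goal is to transmit as many as possible. The classical model has **fixed capacity** $B_t=B$. In the model with **variable capacity**, the integers $B_t\ge0$ are part of the input.

A policy ALG is $c$-competitive if $\mathrm{OPT}\le c\,\mathbb E[\mathrm{ALG}]+C$ on every input. Here OPT is the offline optimum, and $C$ may depend on $N$ and the largest capacity.

LQD [11] accepts every packet and, while the capacity is exceeded, discards a packet from a longest queue. Ties are broken arbitrarily.

### Previous results

Determining the ratio of LQD is a long-standing open problem in buffer management [2,7]. The known bounds, for fixed capacity and unrestricted $N$ and $B$, are as follows.

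| Source | Lower bound, all policies | Lower bound, LQD | Upper bound, LQD |
|---|---|---|---|
| Aiello, Hahne, Kesselman, Mansour [1] | 4/3 (deterministic) | √2 | 2 |
| Bochkov, Davydow, Gaevoy, Nikolenko [4] | √2 (deterministic) | 1.44546 | |
| Antoniadis, Englert, Matsakis, Veselý [2] | | | 1.6918 |
| Davydow, Nikolenko (2026) [5] | | 1.46929 | 1.683652 |
| **This paper** | **1.5422 (randomized)** | **1.5422** | **e/(e−1) < 1.582** |

The paper [5] also repairs a gap in the proof of [2]. A 2012 preprint claiming that LQD is 3/2-competitive was withdrawn [10], and that statement has remained undecided. Matsakis proved it for $N=3$ (see [2,5]). For $N=2$, Kobayashi, Miyazaki and Okabe [9] obtained the ratio $(4B-4)/(3B-2)$, by an argument that requires $B$ to be even [2].

### New results

Let $H_n=\sum_{j=1}^n1/j$, with $H_0=0$, and define

$$
\Gamma_N=\max_{1\le p\le n\le N}\ \frac{n}{n-p(H_n-H_p)} .
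$$

Thus $\Gamma_2=4/3$, $\Gamma_3=18/13$ and $\Gamma_4=24/17$. For $p<n$ we have $p(H_n-H_p)<p\ln(n/p)\le n/e$, so $\Gamma_N<e/(e-1)$. Taking $n=N$ and $p=\lfloor N/e\rfloor$ shows that $\Gamma_N\to e/(e-1)$.

**Theorem 1.** For fixed or variable capacity, every input and every tie-breaking rule,

$$
\mathrm{OPT}\le\Gamma_N\cdot\mathrm{LQD}\le\frac e{e-1}\,\mathrm{LQD}.
$$

**Theorem 2.** Let $\gamma=1.54221\ldots$ be the solution in $(1,2)$ of

$$
\gamma\ln\gamma-(\gamma-1)\ln(\gamma-1)=1 .
$$

For every $c<\gamma$ there are $N$ and a fixed capacity $B$ for which no randomized online policy is $c$-competitive.

The left side of this equation is increasing in $\gamma$. It equals $\frac12\ln\frac{27}4<1$ at $3/2$ and $2\ln2>1$ at $2$. Hence $3/2<\gamma<2$.

**Theorem 3.** For variable capacity and every $N$, no randomized online policy has ratio below $\Gamma_N$, even if it knows the capacities in advance. Thus LQD is optimal in this model, with ratio exactly $\Gamma_N$.

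Theorem 1 also improves the three-port bound from $3/2$ to $18/13$, and it settles the two-port case for odd $B$ (Corollary 9). We do not determine the exact ratio for fixed capacity and unrestricted $N$. The interval containing it shrinks from width 0.214 to less than 0.04.

### Method and credit

Yang et al. [12] solve an online inventory problem by giving the demand of each time slot its own *virtual storage*. Each storage is filled according to a logarithmic *reservation function*, in the tradition of one-way trading [6]. The competitive guarantee then follows from one inequality per storage.

Our analysis of LQD has a similar shape, and we describe it in the same terms. The demand of step $u$ is the set of packets that OPT transmits in that step. We put prices on the shared memory so that the comparison with OPT splits into one virtual storage per step. A logarithmic reservation function then shows that each storage covers a $1/\Gamma_N$ fraction of its demand.

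Splitting ports into busy periods and looking at the last overflow of each also appears in [2]. Our lower bounds flood queues and then abandon them, as in [1,4]. They do so in a random order, as in online matching [8]; see [3] for a related bound for separate buffers. All proofs below are self-contained.

## 2. Proof of Theorem 1

Fix an input, a run of LQD and an optimal schedule, and write $\Gamma=\Gamma_N$. Queue lengths in a step are measured after discarding and before transmission. Time intervals are sets of integers.

Let $M(t)$ be the length of LQD's longest queue in step $t$. We use only one property of LQD.

> **(L)** If LQD discards a packet of a port in step $t$, then its buffer holds exactly $B_t$ packets, and that port's queue has length at least $M(t)-1$.

This holds whether arrivals are processed together or one at a time. Indeed, within a step, the maximum length measured just after a discard never increases, and a queue does not shrink after its own last discard.

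### 2.1 Jobs

A *job* starts at a port whenever packets arrive there in a step that LQD begins with that queue empty. The job consists of all packets arriving at that port from this step until the next job of the port starts.

Let job $k$ start in step $a_k$. LQD transmits its packets in a possibly empty interval $L_k=[a_k,f_k)$, where $f_k\ge a_k$. Define:

- $x_k(t)$: the number of packets of job $k$ in LQD's buffer in step $t$;
- $\rho_k(t)$: the number of packets of job $k$ arriving after step $t$;
- $\ell_k$: the last step in which LQD discards a packet of job $k$, or $-1$ if there is none.

If $\ell_k\ge0$, then $a_k\le\ell_k\le f_k$. No packet of job $k$ is lost after step $\ell_k$, so

$$
x_k(t)=|L_k\cap[t,\infty)|-\rho_k(t)\le(f_k-t)^+\qquad\text{for } t\ge\ell_k. \tag{1}
$$

Number the jobs so that $f_1\le\dots\le f_J$, and put

$$
t_i=\max_{k\le i}\ell_k .
$$

The sequence $t_i$ is nondecreasing. Call job $i$ **exposed** if $a_i\le t_i$, and **safe** otherwise. LQD loses no packet of a safe job.

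If $i$ is exposed, some $k\le i$ has $\ell_k=t_i\ge0$. By (L), LQD's buffer is full in step $t_i$. Using (L), (1) and $\ell_k\le f_k\le f_i$, we also get

$$
t_i\le f_i\qquad\text{and}\qquad M(t_i)\le f_i-t_i+1. \tag{2}
$$

Next we assign OPT's packets to jobs. Suppose a packet arrives in step $v$ and OPT transmits it in step $u$. Assign it to the latest-starting exposed job $k$ of its port with $v<a_k\le u$. If there is no such job, assign it to its own job.

Let $O_k\subseteq[a_k,\infty)$ be the set of steps in which OPT transmits a packet assigned to $k$. Let $o_k(t)$ count the packets assigned to $k$ that arrive by step $t$ and are transmitted in step $t$ or later. Then $\mathrm{OPT}=\sum_k|O_k|$ and $\sum_ko_k(t)\le B_t$. We need three further facts.

**(a)** If $t\ge t_k$, then $o_k(t)\ge|O_k\cap[t,\infty)|-\rho_k(t)$. Indeed, a packet of another job is assigned to $k$ only if $k$ is exposed, and it then arrived before $a_k\le t_k$.

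**(b)** If $k$ is safe, then $|O_k|\le|L_k|$. Only its own packets are assigned to it, and LQD transmits all of them.

**(c)** If $k$ is exposed and $x_k(u)>0$, then any packet that OPT transmits from $k$'s port in step $u$ is assigned to $k$. This is because $k$ is the latest job of that port to start by step $u$.

### 2.2 Memory constraints and their prices

For an exposed job $i$, let

$$
A_i=\{k>i:\ a_k\le t_i\},\qquad s_i=|A_i| .
$$

Every $k\in A_i$ is exposed, since $a_k\le t_i\le t_k$. Put $\varepsilon_{ik}=\mathbf 1[x_k(t_i)>f_i-t_i]$.

**Lemma 4.** For every exposed job $i$,

$$
0\le\sum_{k\le i}\Big(|L_k\cap[t_i,\infty)|-|O_k\cap[t_i,\infty)|\Big)+s_i(f_i-t_i)+\sum_{k\in A_i}\Big(\varepsilon_{ik}-\mathbf 1[t_i\in O_k]\Big). \tag{3}
$$

*Proof.* LQD's buffer is full in step $t_i$, so $0\le\sum_k\big(x_k(t_i)-o_k(t_i)\big)$. For $k\le i$, apply (1) and (a). For $k\in A_i$, inequality (2) gives $x_k(t_i)\le f_i-t_i+\varepsilon_{ik}$, and clearly $o_k(t_i)\ge\mathbf 1[t_i\in O_k]$. Every other job has $x_k(t_i)=0$. ∎

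We give constraint $i$ a price $\lambda_i$. Write

$$
y_k(u)=\sum_{i\ge k:\ t_i\le u}\lambda_i ,
$$

so that $y_{J+1}=0$. For $i=J,J-1,\dots,1$, set

$$
\lambda_i=\frac{1-y_{i+1}(f_i)}{s_i+1}\ \text{ if $i$ is exposed},\qquad \lambda_i=0\ \text{ if $i$ is safe}. \tag{4}
$$

Downward induction gives

$$
\lambda_i\ge0\qquad\text{and}\qquad y_i(f_i)\le1. \tag{5}
$$

Indeed, the induction hypothesis and $f_i\le f_{i+1}$ give $y_{i+1}(f_i)\le1$, and hence $0\le\lambda_i\le1-y_{i+1}(f_i)$. In particular, $y_k(u)$ is nondecreasing in $u$ and nonincreasing in $k$.

### 2.3 One virtual storage per step

For a step $u$, let $E_u$ be the set of exposed jobs with $a_k\le u$. Let $S_u=\{k\in E_u:u\in O_k\}$. For $k\in E_u$ define

$$
g_k(u)=1-y_k(u)-s_k\lambda_k\mathbf 1[t_k\le u],
$$

$$
d_k(u)=\sum_{i<k:\ t_i=u}\lambda_i,\qquad c_k(u)=\sum_{i<k:\ t_i=u}\lambda_i\varepsilon_{ik},
$$

where the sums run over exposed $i$. Note that $0\le c_k(u)\le d_k(u)$. Put

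$$
P(u)=\sum_{k\in E_u:\ u<f_k}g_k(u),
$$

$$
W(u)=P(u)+\sum_{k\in S_u}\big(y_k(u)+d_k(u)\big)-\sum_{k\in E_u}c_k(u).
$$

We regard $|S_u|$ as the demand of virtual storage $u$, and $W(u)$ as its content.

Multiply (3) by $\lambda_i$, sum over exposed $i$, and subtract the result from $\mathrm{LQD}=\sum_k|L_k|$. The first sum in (3) contributes

$$
\sum_k\Big(\sum_{u\in L_k}y_k(u)-\sum_{u\in O_k}y_k(u)\Big).
$$

Spread the term $\lambda_is_i(f_i-t_i)$ evenly over the steps of $[t_i,f_i)\subseteq L_i$. Charge the last sum in (3) to step $t_i$. We obtain

$$
\mathrm{LQD}\ \ge\ \sum_{k\text{ safe}}\Big(\sum_{u\in L_k}\big(1-y_k(u)\big)+\sum_{u\in O_k}y_k(u)\Big)+\sum_uW(u). \tag{6}
$$

Each safe job $k$ contributes at least $|O_k|$ to (6). To see this, use (b) to pair the $j$-th step $u$ of $O_k$ with the $j$-th step $u'$ of $L_k$. Since $O_k\subseteq[a_k,\infty)$, we have $u'\le u$, so the pair contributes $1-y_k(u')+y_k(u)\ge1$. Unpaired terms are nonnegative by (5).

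Since $\sum_u|S_u|=\sum_{k\text{ exposed}}|O_k|$ and $\Gamma\ge1$, it remains to prove that $W(u)\ge|S_u|/\Gamma$ for each $u$.

### 2.4 A single storage

Fix $u$, and omit it from the notation where convenient. List $E_u$ as $k_1>k_2>\cdots$, and put $Y_m=y_{k_m}(u)$ and $Y_0=0$. Then $Y_0\le Y_1\le\cdots$.

**Lemma 5.** For $0\le m\le|E_u|$, we have $P\ge m(1-Y_m)$.

*Proof.* Let $k\in E_u$. If $t_k>u$, then $u<f_k$, $y_k(u)=0$ and $g_k=1$. If $t_k\le u$, then (4) gives

$$
g_k=1-y_{k+1}(u)-(s_k+1)\lambda_k=y_{k+1}(f_k)-y_{k+1}(u).
$$

This is nonnegative if $u<f_k$ and nonpositive otherwise. Therefore

$$
P=\sum_{k\in E_u}g_k^+\ \ge\ g_{k_1}+\dots+g_{k_m}.
$$

We claim that, for every $j$,

$$
g_{k_j}\ge j(1-Y_j)-(j-1)(1-Y_{j-1}). \tag{7}
$$

If $t_{k_j}>u$, both sides equal 1. Otherwise $A_{k_j}\subseteq\{k_1,\dots,k_{j-1}\}$, so $s_{k_j}\le j-1$. Also $Y_j-Y_{j-1}=\lambda_{k_j}$, because every $i$ with $\lambda_i>0$ and $t_i\le u$ belongs to $E_u$. Hence

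$$
g_{k_j}\ge1-Y_j-(j-1)(Y_j-Y_{j-1}),
$$

which is (7). Summing (7) over $j\le m$ proves the lemma. ∎

**Lemma 6.** If $S\subseteq E_u$ and $|S|\le N$, then $P+\sum_{k\in S}y_k\ge|S|/\Gamma$.

*Proof.* Let $n=|S|$. The case $n=0$ follows from $P\ge0$. For $n\ge1$, use the reservation function

$$
z_m=\min\{1,\ H_n-H_{m-1}\},\qquad 1\le m\le n+1,
$$

a discrete form of $\min\{1,\ln(n/m)\}$. It satisfies $z_1=1$, $z_{n+1}=0$ and $0\le z_m-z_{m+1}\le1/m$. Averaging Lemma 5 with the weights $z_m-z_{m+1}$ gives

$$
P\ge\sum_{m=1}^n(z_m-z_{m+1})\,m\,(1-Y_m)\ge\sum_{m=1}^nz_m-\sum_{m=1}^nY_m .
$$

Since $Y_m$ is nondecreasing, $\sum_{m\le n}Y_m\le\sum_{k\in S}y_k$. Finally, let $p$ be the largest index with $z_p=1$. Then

$$
\sum_{m=1}^nz_m=p+\sum_{j=p+1}^n\frac{j-p}{j}=n-p(H_n-H_p)\ge\frac n\Gamma .\qquad∎
$$

The remaining terms $c_k$ arise because queues that lose packets in the same step may differ in length by one. The next lemma absorbs them without loss.

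**Lemma 7.** $W(u)\ge|S_u|/\Gamma$.

*Proof.* Let $\nu=\sum_{i:\,t_i=u}\lambda_i$. If $\nu>0$ and $i$ is the first exposed job with $t_i=u$, then $\nu\le y_i(u)\le y_i(f_i)\le1$. So $\nu\le1$ always. Because the $t_i$ are nondecreasing,

$$
y_k+d_k\ge\nu,\quad\text{with equality if } d_k>0. \tag{8}
$$

Let $X=\{k\in E_u:c_k>0\}$. Each $k\in X$ has $d_k>0$. It also has $x_k(u)>f_i-u$ for some exposed $i$ with $t_i=u$. By (2), it follows that $x_k(u)=M(u)>0$.

*Case 1: $\nu\le1/\Gamma$.* The jobs in $S_u$ have distinct ports, and so do the jobs in $X$. By (c), a job of $X$ that shares its port with a job of $S_u$ equals that job. Hence $|S_u\cup X|\le N$.

For $k\in S_u$ we have $y_k+d_k-c_k\ge y_k$. For $k\in X\setminus S_u$, (8) gives $-c_k\ge-d_k=y_k-\nu\ge y_k-1/\Gamma$. By Lemma 6,

$$
W(u)\ge P+\sum_{k\in S_u\cup X}y_k-\frac{|X\setminus S_u|}\Gamma\ge\frac{|S_u|}\Gamma .
$$

*Case 2: $\nu>1/\Gamma$.* By (8), $\sum_{k\in S_u}(y_k+d_k)\ge|S_u|/\Gamma$. It therefore suffices to show that $\sum_{k\in X}c_k\le P$. This is clear if $X$ is empty. Otherwise let $k=k_m$ be the smallest index in $X$, so that $|X|\le m$.

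Consider any exposed $i$ with $t_i=u$ and $\varepsilon_{ik'}=1$ for some $k'$. Then $f_i-u<M(u)=x_k(u)$. If $k\le i$, then $\ell_k\le u$, and (1) gives $x_k(u)\le(f_k-u)^+\le f_i-u$, a contradiction. So every such $i$ is smaller than $k$.

Consequently, every $k'\in X$ satisfies

$$
c_{k'}\le d_k=\nu-Y_m\le1-Y_m .
$$

By Lemma 5, $\sum_{k'\in X}c_{k'}\le m(1-Y_m)\le P$. ∎

Together with (6), this proves Theorem 1.

## 3. Lower bounds

We construct distributions over inputs and bound the expected throughput of every online policy. To eliminate the additive constant $C$, concatenate many independent copies, separated by enough idle steps for every buffer to empty. Our bounds apply to each copy conditionally on the past. Averaging then yields a fixed bad input for any given policy.

Both constructions use **random elimination**. Let $\pi_1,\dots,\pi_n$ be a uniformly random ordering of $n$ ports, and fix steps $\tau_n<\tau_{n-1}<\cdots$. Port $\pi_m$ is eliminated after step $\tau_m$ and receives no further packets. In each step, all ports not yet eliminated receive the same prescribed number of packets.

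Let $Z_j(t)$ be the expected number of packets that the policy transmits from $\pi_j$ in steps $t$ and later.

**Lemma 8.** For every elimination step $\tau_m$,

$$
m\,Z_m(\tau_m)+\sum_{j>m}Z_j(\tau_m)\le B_{\tau_m}.
$$

*Proof.* For $j\ge m$, every packet counted by $Z_j(\tau_m)$ is in the buffer in step $\tau_m$. The buffer in that step is determined by $\pi_{m+1},\dots,\pi_n$ and the policy's random choices. Conditional on these, $\pi_m$ is uniform among the other $m$ ports. So the expected total length of those $m$ queues is $m$ times the expected length of $\pi_m$'s queue. Now take expectations in the capacity constraint. ∎

### 3.1 Proof of Theorem 2

Put $r=1/(\gamma-1)\in(1,2)$ and $R=r+1$, so that $R/r=\gamma$. Multiplying the equation defining $\gamma$ by $r$ gives $R\ln R-r\ln r=r$. We may therefore define

$$
b=r\ln r=R\ln R-R+1 .
$$

Also put $\beta=1+\ln r$. Note that $b<2$, $1<\beta<r$ and $b+r=r\beta$.

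Let $K$ be a multiple of $N!$, and set

$$
B=\lceil bK\rceil+N,\qquad \tau_m=K/m\quad(1\le m\le N).
$$

Use random elimination on all $N$ ports. Port $\pi_m$ receives $B$ packets in each of the steps $0,\dots,\tau_m$.

**An offline schedule.** Let $D_j=\lfloor RK/(j+1)\rfloor$. Since $R>2$, we have $D_j\ge\tau_j$. At port $\pi_j$, accept one packet in each step before $\tau_j$, and accept $D_j-\tau_j$ packets in step $\tau_j$.

Before step $\tau_N$, this schedule stores at most $N$ packets. For $t\ge\tau_N$, let $m$ be the smallest index with $\tau_m\le t$. The number of packets stored in step $t$ is at most

$$
N+K\sum_{j\ge m}\Big(\frac R{j+1}-\frac1m\Big)^+\le N+K\int_m^{Rm}\Big(\frac Rv-\frac1m\Big)\,dv=N+bK\le B .
$$

So the schedule is feasible, and

$$
\mathrm{OPT}\ge\sum_{j=1}^ND_j\ge RK(H_N-1)-N. \tag{9}
$$

**Any online policy.** Let $q_j(u)$ be the probability that the policy transmits from $\pi_j$ in step $u$. For $\tau_N\le u<K$, put $n_u=\lceil K/u\rceil$. Then $\tau_j\le u$ if and only if $j\ge n_u$.

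Over all ports $\pi_j$, at most $\sum_j\tau_j=KH_N$ packets are transmitted before the respective step $\tau_j$. At most $B$ packets are transmitted in steps $K$ and later, since nothing arrives after step $K$. Hence

$$
\mathbb E[\mathrm{ALG}]\le KH_N+B+Q,\qquad\text{where}\quad Q=\sum_{u=\tau_N}^{K-1}\ \sum_{j=n_u}^Nq_j(u). \tag{10}
$$

Divide the inequality of Lemma 8 by $m$ and sum over $m=1,\dots,N$. For $j\ge n_u$, the coefficient of $q_j(u)$ is

$$
1+\sum_{m=n_u}^{j-1}\frac1m\ \ge\ 1+\ln\frac j{n_u}.
$$

All other terms are nonnegative, so

$$
\sum_{u=\tau_N}^{K-1}\ \sum_{j=n_u}^Nq_j(u)\Big(1+\ln\frac j{n_u}\Big)\le BH_N. \tag{11}
$$

For $q\in[0,1]$ and $j\ge n\ge1$, we have

$$
\beta q\le q\Big(1+\ln\frac jn\Big)+\Big(\ln\frac{rn}j\Big)^+. \tag{12}
$$

Moreover,

$$
\sum_{j\ge n}\Big(\ln\frac{rn}j\Big)^+\le\ln r+\int_n^{rn}\ln\frac{rn}v\,dv=(n-1)(r-\beta)+(r-1). \tag{13}
$$

Since $n_u-1$ counts the indices $j$ with $\tau_j>u$, we have $\sum_u(n_u-1)\le\sum_j\tau_j=KH_N$. Combining this with (11)–(13) gives

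$$
\beta Q\le BH_N+(r-\beta)KH_N+(r-1)K .
$$

Substitute into (10), and use $B\le bK+N+1$ and $b+r=r\beta$:

$$
\mathbb E[\mathrm{ALG}]\le\frac{B+rK}\beta H_N+K+B\le K(rH_N+3)+(N+1)(H_N+1). \tag{14}
$$

As $K\to\infty$, the ratio of the bounds (9) and (14) tends to

$$
\frac{R(H_N-1)}{rH_N+3}.
$$

As $N\to\infty$, this tends to $R/r=\gamma$. ∎

### 3.2 Proof of Theorem 3

The case $N=1$ is trivial. Otherwise choose $1\le p<n\le N$ attaining $\Gamma_N$, and let $T>n$ be an integer.

Use random elimination on $n$ ports, with $\tau_m=n-m$ for $p<m\le n$. The ports $\pi_1,\dots,\pi_p$ are never eliminated. In each step $t<T$, every port not yet eliminated receives $T$ packets. The capacities are

$$
B_t=\min\{t+1,\ n-p\}\,T+n\quad(t<T),\qquad B_T=0 .
$$

They do not depend on the random ordering, so the policy may know them in advance.

Offline, accept one packet per step at each port not yet eliminated, except that $\pi_m$ accepts $T-\tau_m$ packets in step $\tau_m$. This respects the capacities and keeps all $n$ ports busy for $T$ steps. Hence $\mathrm{OPT}=nT$.

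For an online policy, write $Z_j=Z_j(n)$. Since $\tau_m<n$, Lemma 8 gives

$$
mZ_m+\sum_{j>m}Z_j\le(n-m+1)T+n\qquad(p<m\le n).
$$

Multiply by $w_m=p/(m(m-1))$ and sum over $m$. We have $\sum_{m=p+1}^jw_m=1-p/j$. So the coefficient of each $Z_j$ with $j>p$ is $jw_j+1-p/(j-1)=1$, and

$$
\sum_{j>p}Z_j\le T\sum_{j=p+1}^n\Big(1-\frac pj\Big)+n .
$$

The ports that are never eliminated transmit at most $pT$ packets, and the first $n$ steps contribute at most $n^2$. Therefore

$$
\mathbb E[\mathrm{ALG}]\le T\big(n-p(H_n-H_p)\big)+n^2+n .
$$

Letting $T\to\infty$ gives the lower bound $\Gamma_N$. Theorem 1 shows that LQD attains it. ∎

### 3.3 Two ports and odd capacity

**Corollary 9.** For $N=2$ and every fixed odd capacity $B\ge3$, LQD with any deterministic tie-breaking rule has ratio exactly $4/3$. No deterministic policy does better.

*Proof.* The upper bound is Theorem 1. For the lower bound, write $B=2h+1$ and use consecutive rounds of $2h$ steps.

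In the first step of a round, send $B$ packets to each port. The policy keeps at most $h$ packets at one of them. Send nothing more to that port during the round, and send one packet per step to the other. The policy transmits at most $3h$ packets in the round.

Offline, keep $2h$ packets at the abandoned port and one packet at a time at the other. This transmits $4h$ packets and ends the round with an empty buffer. After the last round the policy transmits at most $B$ further packets, so the ratio tends to at least $4/3$. ∎

## 4. What remains open

For fixed capacity, the ratio of LQD and the optimal deterministic and randomized ratios all lie in

$$
\Big[\gamma,\ \frac e{e-1}\Big]\subset[1.5422,\ 1.5820].
$$

Their exact values remain open. By Theorem 3, any improvement of the upper bound must use the fact that the capacity is the same in different steps.

## References

1. W. Aiello, A. Kesselman, Y. Mansour. Competitive buffer management for shared-memory switches. *ACM Transactions on Algorithms* 5(1), 2008. Conference version by E. Hahne, A. Kesselman, Y. Mansour, SPAA 2001.
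2. A. Antoniadis, M. Englert, N. Matsakis, P. Veselý. Breaking the barrier of 2 for the competitiveness of Longest Queue Drop. *ACM Transactions on Algorithms* 20(4), 2024. arXiv:2012.03906.
3. M. Bienkowski. An optimal lower bound for buffer management in multi-queue switches. *Algorithmica* 68(2), 2014. arXiv:1007.1535.
4. I. Bochkov, A. Davydow, N. Gaevoy, S. Nikolenko. New competitiveness bounds for the shared memory switch. arXiv:1907.04399, 2019.
5. A. Davydow, S. Nikolenko. New bounds on the competitive ratio of Longest Queue Drop: 1.46929591 ≤ CR(LQD) ≤ 1.683652. arXiv:2609.19157, 2026.
6. R. El-Yaniv, A. Fiat, R. Karp, G. Turpin. Optimal search and one-way trading online algorithms. *Algorithmica* 30(1), 2001.
7. M. Goldwasser. A survey of buffer management policies for packet switches. *SIGACT News* 41(1), 2010.
8. R. Karp, U. Vazirani, V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
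9. K. Kobayashi, S. Miyazaki, Y. Okabe. A tight bound on online buffer management for two-port shared-memory switches. SPAA 2007.
10. N. Matsakis. The Longest Queue Drop policy for shared-memory switches is 1.5-competitive. arXiv:1207.1141, 2012 (withdrawn).
11. S. Wei, E. Coyle, M. Hsiao. An optimal buffer management policy for high-performance packet switching. GLOBECOM 1991.
12. L. Yang, M. Hajiesmaili, R. Sitaraman, E. Mallada, W. Wong, A. Wierman. Online inventory management with application to energy procurement in data centers. arXiv:1901.04372, 2019.
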